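\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}
\newcommand{\pfclaim}[1]{\smallskip{\it Proof of Claim #1.}}
\newcommand{\eclaim}{\hfill$\bigtriangledown$\smallskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Admissible $t$-periodic pairs for NLS]{The nonlinear Schr\"odinger equation with $t$-periodic data: A characterization of the admissible pairs}
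\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all asymptotically admissible pairs of smooth periodic Dirichlet and Neumann profiles for the nonlinear Schr\"odinger equation on the half-line, in both the focusing and the defocusing case. The criterion involves only the monodromy matrix of the pair. It is necessary if the boundary values converge at the rate $t^{-\beta}$ for some $\beta>2$, and it is sufficient for convergence at any prescribed algebraic rate. No smallness or finite-gap assumption is made. As applications, we complete the classification of single exponential pairs for the defocusing equation, and show that the necessary condition of Lenells and Fokas is not sufficient for either equation.
\end{abstract}

\maketitle

\section{Introduction}
The unified transform \cite{F, FIS} represents the solution of the nonlinear Schr\"odinger (NLS) equation
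\begin{equation}\label{nls}
iu_t+u_{xx}-2\lambda|u|^2u=0,\qquad x>0,\quad t>0,\quad \lambda=\pm1,
\end{equation}
in terms of the initial datum and the two boundary values $g_0(t)=u(0,t)$ and $g_1(t)=u_x(0,t)$. Only one boundary value can be prescribed. For a periodically driven boundary, one must therefore first decide for which periodic functions $g_0^b,g_1^b$ there is a solution, decaying as $x\to\infty$, such that
\begin{equation}\label{rate}
g_0(t)-g_0^b(t)=O(t^{-\beta}),\qquad g_1(t)-g_1^b(t)=O(t^{-\beta}),\qquad t\to\infty.
\end{equation}
Following Lenells and Fokas \cite{LF1}, we call $\{g_0^b,g_1^b\}$ {\it asymptotically admissible} if this is possible with $\beta=7/2$.

The question was first studied for single exponentials,
\begin{equation}\label{single}
g_0^b=\alpha e^{i\omega t},\qquad g_1^b=ce^{i\omega t},\qquad \alpha>0,\quad\omega\in\R,\quad c\in\C.
\end{equation}
For the focusing equation ($\lambda=-1$), Boutet de Monvel, Its, Kotlyarov and Shepelsky \cite{BIK, BKS} identified the triples $(\alpha,\omega,c)$ that occur. For the defocusing equation ($\lambda=1$), Lenells \cite{L1} found five families of candidates and asked which of them occur. Part of one family is realized by explicit solutions \cite{L2}. Solutions converging to the members of a second family were constructed by Fromm, Lenells and Quirchmayr \cite{FLQ}; see also \cite{Fr}.

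For general periodic pairs, Lenells and Fokas \cite{LF1} used Floquet theory to introduce an entire function $G(k)$, a quotient $Q^b(k)$, and deformed quadrants $D_j$. Under a growth assumption on the solution, they proved that admissibility excludes zeros of $G$ of odd order in the interior of $\bar D_1\cup\bar D_4$. They called pairs with this property {\it asymptotically consistent} and asked which of them are admissible. A perturbative answer is given in \cite{LF2}. Defocusing pairs that are attained {\it exactly} for large $t$ were characterized in \cite{L2}, under finiteness and smallness assumptions, through analytic properties of $Q^b$; for those pairs $G$ has no zeros of odd order at all. The characterization of all asymptotically admissible pairs is posed as a problem in \cite{L2}.

Here we solve this problem. We prove in Theorem \ref{mainth} that a smooth periodic pair is asymptotically admissible if and only if the following two conditions hold:
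\begin{enumerate}[(A)]
\item $G$ has no zeros of odd order in the closed set $\bar D_1$.
\item If $\lambda=-1$, then $Q^b$ continues analytically to some half-plane $\{\im k>R\}$. If $\lambda=1$, then $Q^b$ continues analytically to the upper half-plane $\C_+$, and $|Q^b|<1$ on $\C_+\cup\bar D_1$.
\end{enumerate}
The class of pairs is unchanged if $7/2$ is replaced by any $\beta>2$, and no growth assumption is needed.

Necessity is proved by following the quotient $b/a$ of the spectral functions of $u(\cdot,t)$ as $t\to\infty$. For sufficiency we use the dressing method \cite{ZS} together with a nonanalytic cutoff, as in the $\bar\partial$ steepest descent method \cite{MM}. The main point is that the cutoff can be placed so that it avoids all zeros of $G$ outside $\bar D_1$, of which there may be infinitely many. The result is a small-norm problem that needs no local parametrices.

\section{Eigenfunctions and spectral functions}

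\begin{definition}
A {\it solution in the quarter plane} is a solution $u$ of \eqref{nls} for which $t\mapsto u(\cdot,t)$ is a smooth map from $[0,\infty)$ to the Schwartz class $\mathcal S([0,\infty))$.
\end{definition}

This is the class of \cite{LF1}, with the local uniformity in $t$ made explicit. That uniformity is used there, as here, to ensure that the eigenfunction normalized at $x=\infty$ solves the $t$-part.

We regard $\HH=\{\im k\ge0\}\cup\{\infty\}$ as a closed disk in the Riemann sphere $\hat\C$. We let $\A$ denote the functions that are smooth on $\HH$ and analytic in $\C_+$. The {\it slope} of a nonzero vector $y\in\C^2$ is $[y]=y_1/y_2\in\hat\C$, and matrices act on slopes by $M\cdot[y]=[My]$. The letter $C$ denotes a generic positive constant.

\subsection{Eigenfunctions}
Equation \eqref{nls} is the compatibility condition of $\phi_x=X\phi$ and $\phi_t=L\phi$, where
\[
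X=\begin{pmatrix}-ik&u\\ \lambda\bar u&ik\end{pmatrix},\qquad
L=\begin{pmatrix}-2ik^2-i\lambda|u|^2&2ku+iu_x\\ \lambda(2k\bar u-i\bar u_x)&2ik^2+i\lambda|u|^2\end{pmatrix}.
\]
Replacing $u,u_x$ in $L$ by any pair of functions $g_0(t),g_1(t)$ gives the {\it $t$-part} of that pair. The slope of a solution of the $t$-part satisfies
\begin{equation}\label{ric}
m_t=2kg_0+ig_1-(4ik^2+2i\lambda|g_0|^2)m-\lambda(2k\bar g_0-i\bar g_1)m^2.
\end{equation}
For vectors and matrices we put
\[
y^\#(k)=J\overline{y(\bar k)},\qquad M^\#(k)=J\overline{M(\bar k)}J^{-1},\qquad J=\begin{pmatrix}0&1\\ \lambda&0\end{pmatrix}.
\]
Then $X^\#=X$ and $L^\#=L$. For real $k$, a matrix with $M^\#=M$ and $\det M=1$ preserves
$\nu(y)=|y_2|^2-\lambda|y_1|^2=\det(y^\#,y)$.

Given a solution $u$, let $w(t,k)=(b,a)^T$ be the value at $x=0$ of the solution of the $x$-part that behaves like $(0,e^{ikx})^T$ as $x\to\infty$. The following facts are standard \cite{FIS}. The vector $w(t,\cdot)$ lies in $\A^2$, has no zeros, equals $(0,1)^T$ at $\infty$, and satisfies $\nu(w)=1$ on $\R$. If $\lambda=1$, then $|b|<|a|$ on $\HH$. Finally,
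\begin{equation}\label{ydef}
y(t,k)=e^{2ik^2t}w(t,k)
\end{equation}
solves the $t$-part of $\{g_0,g_1\}$, so that $m=b/a$ solves \eqref{ric}.

\subsection{Background eigenfunction}
Let $g_0^b,g_1^b$ be smooth with period $\tau>0$, and let $L^b$ be their $t$-part. Define $\psi(t,k)$ by $\psi_t=L^b\psi$ and $\psi(0,k)=I$, and set
\[
Z(k)=\psi(\tau,k),\qquad G=(\tr Z)^2-4,\qquad \Sigma=\{k:\tr Z(k)\in[-2,2]\}.
\]
Let $e^{\tau\gamma(k)}$ be the spectral radius of $Z(k)$. The function $\gamma$ is continuous, vanishes on $\Sigma$, and is positive and harmonic elsewhere.

\subsection{Asymptotics as $k\to\infty$}
We need the expansions of \cite{LF1} (see also \cite{LQ}) to all orders. For the background pair, \eqref{ric} has a unique formal solution $\hat m(t,k)=\sum_{j\ge1}m_j(t)k^{-j}$. The $m_j$ are periodic, and $m_1=g_0^b/(2i)$. Let $p=(\sum_{j\le N+1}m_jk^{-j},1)^T$ and $P=(p^\#,p)$. Then
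\[
P^{-1}(L^bP-P_t)=\operatorname{diag}\big(-2ik^2+O(k^{-1}),\,2ik^2+O(k^{-1})\big)+O(k^{-N}).
\]
By variation of parameters, for $s,t$ in a bounded interval and all large $k\in\C$,
\begin{multline}\label{transfer}
P(t)^{-1}\psi(t)\psi(s)^{-1}P(s)\\
=e^{-2ik^2(t-s)\sigma_3}+e^{2|(t-s)\im k^2|}\begin{pmatrix}O(k^{-1})&O(k^{-N})\\O(k^{-N})&O(k^{-1})\end{pmatrix},
\end{multline}
where $\sigma_3=\operatorname{diag}(1,-1)$.

Write $\theta=2k^2\tau$. For large $|n|$, the components of the sets $\{|\theta-n\pi|<1\}$ lie along the four half-axes; we call them {\it resonant disks}. For large $k$ outside these disks, $|\sin\theta|$ is comparable to $e^{|\im\theta|}$, and we may choose $\sqrt G=2i\sin\theta\,(1+O(k^{-1}))$. Then $Z$ has an eigenvector of slope $Q^b$ with eigenvalue $\zeta$, where
\begin{equation}\label{far}
\begin{aligned}
\zeta&=\tfrac12(\tr Z+\sqrt G)=e^{i\theta}\big(1+O(k^{-1})\big),\\
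Q^b&=\frac{-2Z_{12}}{Z_{11}-Z_{22}-\sqrt G}\sim\hat m(0,k).
\end{aligned}
\end{equation}
The last expansion follows by applying the same eigenvector formula to $P(0)^{-1}ZP(0)$. The slope of the other eigenvector tends to $\infty$ with $k$.

Equation \eqref{transfer} also shows that, locally uniformly in $t$,
\begin{equation}\label{prop}
q\sim\hat m(s,k)\ \text{ and }\ (t-s)\im\theta\le0\quad\Longrightarrow\quad\psi(t)\psi(s)^{-1}\cdot q\sim\hat m(t,k).
\end{equation}
The function $\psi(t,k)\cdot Q^b(k)$ is periodic in $t$, so \eqref{prop} can be applied to it in either time direction. Hence $\psi(t,k)\cdot Q^b\sim\hat m(t,k)$ wherever \eqref{far} holds.

\subsection{The domains $D_1$ and $D_2$}
All large $k\in\Sigma$ satisfy $|\im\theta|<1/2$. Let $D_1$ and $D_2$ be the components of $\C_+\setminus\Sigma$ that contain the large $k\in\C_+$ with $\im\theta\ge1/2$ and $\im\theta\le-1/2$, respectively. A priori they may coincide.

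There are no other components. Indeed, $\gamma$ would be bounded on any other component, and hence, by symmetry in $\R$, on the component of $\C\setminus\Sigma$ that contains it. Extending $\gamma$ by zero from the latter would give a bounded nonconstant subharmonic function on $\C$.

On $D_1$, let $\zeta$ be the eigenvalue of $Z$ with $|\zeta|<1$, and let $Q^b$ be the slope of its eigenvector. These definitions agree with \eqref{far} in the first quadrant. We use the same symbols for the analytic continuations. The meromorphic function $Q^b$ is the quotient $B^b/A^b$ of \cite{LF1}.

Near $p\in\Sigma$ there is a conformal coordinate $\xi$, real on $\R$ if $p\in\R$, such that $\tr Z-\tr Z(p)=\pm\xi^n$. In this coordinate $\Sigma$ is a union of rays, and there is a single ray only if $p$ is a simple zero of $G$. Put $\Sigma^+=\R\cup(\Sigma\cap\C_+)$. The pieces into which $\Sigma^+$ cuts a small neighborhood of $p$ in $\bar\C_+$ are called the {\it sectors} at $p$.

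\begin{lemma}\label{geom}
Assume {\upshape(A)}.
\begin{enumerate}[\upshape(a)]
\item At each $p\in\partial D_1$, exactly one sector lies in $D_1$. Near $p$, the function $\zeta$ extends analytically and $Q^b$ extends meromorphically. In the adjacent sectors, $|\zeta|>1$.
\item The function $\zeta$ is analytic and satisfies \eqref{far} in the resonant disks on the positive real and imaginary axes. The same holds for $Q^b$ in the disks on the positive real axis.
\item $D_1\ne D_2$. A large $k$ with $0\le\arg k\le3\pi/4$ lies in $\bar D_1$ if and only if $|\zeta(k)|\le1$. No large $k$ with $5\pi/8\le\arg k\le\pi$ lies in $\bar D_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose two sectors at $p$ lie in $D_1$. Joining them gives a Jordan curve in $D_1\cup\{p\}$ whose interior $U$ contains the beginning of a ray of $\Sigma$. All components of $\C_+\setminus\Sigma$ are unbounded. Hence $U\setminus\Sigma\subset D_1$, and the finite graph $\Sigma\cap\bar U$ has no cycles. The graph therefore has an endpoint in $U$. This is a simple zero of $G$ in $\bar D_1$, contrary to (A). Next, $\sqrt G$ is analytic near $p$ by (A), which gives the extensions. Since $\Sigma=\{|\zeta|=1\}$ near $p$, the maximum principle gives the last statement.

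(b) Consider such a disk, centered at $\theta=n\pi$. By Rouch\'e's theorem, for $2\le s\le5/2$ the equation $(-1)^n\tr Z=s$ has two roots in the disk, and for $s=2$ these are all the zeros of $G$ there. For $s=5/2$, one root is close to $\theta=n\pi+i\log2$, so it lies in $D_1$. Follow this root as $s$ decreases, reflecting it in $\R$ whenever it would leave $\bar\C_+$. It avoids $\Sigma$ for $s>2$, and so it ends at a zero of $G$ in $\bar D_1$. By (A) this zero is double. Thus $\sqrt G$ and $\zeta$ are analytic in the disk, and the estimate for $\zeta$ follows from the maximum principle.

In a disk on the real axis, $d=Z_{11}-Z_{22}-\sqrt G=-4i\sin\theta+O(k^{-1})$ has a single zero. This zero is real, because $\overline{d(\bar k)}=-d(k)$. On $\R$ we have
\[
d\,(Z_{11}-Z_{22}+\sqrt G)=-4Z_{12}Z_{21}=-4\lambda|Z_{12}|^2.
\]
So $Z_{12}$ vanishes at that zero, and $Q^b$ has no pole. The maximum principle extends its expansion to the disk.

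(c) Suppose \eqref{far} holds for $\zeta$ on a disk of radius $1/2$ in the $\theta$-plane. Cauchy's estimate then gives $\partial\log|\zeta|/\partial\im\theta=-1+O(k^{-1})$ at its center. By (b), each segment $\re\theta=\text{const}$, $|\im\theta|\le1$, near the positive real or imaginary axis therefore meets $\Sigma$ exactly once. In the first case it does so on $\R$, since $\zeta(k)\overline{\zeta(\bar k)}=1$. The part of the segment where $|\zeta|<1$ lies in $D_1$. Near the imaginary axis, the part where $|\zeta|>1$ lies in $D_2$. By (a), $D_1\ne D_2$.

Near the negative real axis, the same argument applies to the segments with $\re\theta\in\pi(\Z+\frac12)$, and their parts in $\C_+$ lie in $D_2$. They cut the region $-1<\im\theta<0$ into bounded cells with boundaries in $D_2\cup\R$. The unbounded domain $D_1$ cannot meet these cells.
\end{proof}

\subsection{The global relation}
The next lemma replaces the growth assumption of \cite{LF1}. That bounded boundary values determine $b/a$ was shown, in the language of Weyl functions, by Sakhnovich \cite{S}. We include a short proof.

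\begin{lemma}\label{GR}
Let $u$ be a solution in the quarter plane with bounded $g_0,g_1$. There is an $R$ such that, whenever $\re k>R$ and $\im k>R$, we have $|m(t,k)|\le1$ for all $t\ge0$, and $y(t,k)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Write $k=k_1+ik_2$, so that $k_1k_2\ge R|k|/2$. For large $R$, solutions of \eqref{ric} satisfy $\partial_t|m|>0$ when $|m|=1$. Any two solutions in the closed unit disk satisfy $\partial_t|m-m'|\ge4k_1k_2|m-m'|$. The solution that vanishes at $t=T$ thus stays in the disk for $t\le T$. As $T\to\infty$, it converges to a solution $m_\infty$ that is analytic in $k$ and satisfies $|m_\infty|\le1$.

For fixed $T$ we have $|m(T,k)|\le1$ for all large $k$, and therefore
\[
|m(0,k)-m_\infty(0,k)|\le2e^{-4k_1k_2T}.
\]
If $R$ is large, this difference is a bounded analytic function of $(k-R-iR)^2\in\C_+$. It decays faster than every exponential along the imaginary axis, so it vanishes identically. Thus $m=m_\infty$. Finally, $\partial_t\log|y_2|\le-4k_1k_2+C|k|<0$.
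\end{proof}

\section{Asymptotically admissible pairs}

\begin{theorem}\label{mainth}
Let $\lambda=\pm1$, and let $g_0^b,g_1^b$ be smooth functions of period $\tau>0$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item The pair $\{g_0^b,g_1^b\}$ is asymptotically admissible.
\item For some $\beta>2$, there is a solution in the quarter plane satisfying \eqref{rate}.
\item For every $\beta>0$, there is a solution in the quarter plane satisfying \eqref{rate}.
\item Conditions {\upshape(A)} and {\upshape(B)} hold.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{LF1}, the domain $D_1$ depends on a choice of branch cuts and is required to be connected once the cuts are removed. It is then a connected subset of $\C_+\setminus\Sigma$, and hence of our $D_1$. Since $G(k)=\overline{G(\bar k)}$, condition (A) implies asymptotic consistency. Thus Theorem \ref{mainth} contains the main theorem of \cite{LF1}.
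\end{remark}

Clearly (iii)$\Rightarrow$(i)$\Rightarrow$(ii). We prove (ii)$\Rightarrow$(iv) here, and (iv)$\Rightarrow$(iii) in Section \ref{suffsec}.

\begin{proof}[Proof that {\upshape(ii)} implies {\upshape(iv)}]
Let $y$ be given by \eqref{ydef}, and let $m=[y]$. Put $\delta=|g_0-g_0^b|+|g_1-g_1^b|$ and
\[
\epsilon_n=\int_{n\tau}^{(n+1)\tau}\delta\,dt,\qquad \eta_n=\sum_{j\ge n}\epsilon_j,\qquad\rho_n=\sum_{j\ge n}\eta_j.
\]
Since $\beta>2$, we have $\rho_n\to0$.

Fix $\kappa\in\bar D_1$. Let $\mathcal V\subset D_1$ be a small sector at $\kappa$, or a small disk if $\kappa\in D_1$. In $\mathcal V$, both $\zeta$ and $Q^b$ are meromorphic functions of $(k-\kappa)^{1/2}$, so they have limits $\zeta_0$ and $q_0$ at $\kappa$. In Claims 1 and 2 we assume $q_0\ne\infty$. This can be arranged by a constant change of basis in $\C^2$.

\claim1 For large $n$ there are functions $d_n(q,z,k)$, defined for $(q,z,k)$ in a fixed neighborhood of $(q_0,\zeta_0,\kappa)$ with $|z|\le1$, such that
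\begin{equation}\label{orbit}
m(n\tau,k)=Q^b(k)+d_n\big(Q^b(k),\zeta(k),k\big),\qquad k\in\mathcal V.
\end{equation}
They are analytic in $(q,k)$, bounded by $C\eta_n$, and Lipschitz in $(q,z)$ with constant $C\rho_n$. Moreover, $Y_n=\zeta^{-n}y(n\tau,\cdot)$ is uniformly bounded and convergent on $\mathcal V$.

\pfclaim1 Let $Z_n$ be the transfer matrix of the $t$-part of $u$ from $n\tau$ to $(n+1)\tau$. Then $Z_n-Z=O(\epsilon_n)$ locally uniformly in $k$. Define $f_n(d)=\mathcal Z_n^{-1}\cdot d$, where
\[
\mathcal Z_n=\begin{pmatrix}z^{-1}&0\\Z_{21}(k)&z\end{pmatrix}+T_q^{-1}(Z_n-Z)T_q,\qquad T_q=\begin{pmatrix}1&q\\0&1\end{pmatrix}.
\]
For $q=Q^b(k)$ and $z=\zeta(k)$, we have $\mathcal Z_n=T_q^{-1}Z_nT_q$. In general,
\[
f_n(d)=\frac{z^2d}{1-zZ_{21}d}+O(\epsilon_n),
\]
and the error is analytic in $(d,q,z,k)$ on a fixed polydisk. Hence, for $|z|\le1$ and small $d$,
\[
|f_n|\le|d|+C|d|^2+C\epsilon_n,\qquad|\partial_df_n|\le1+C(|d|+\epsilon_n),\qquad|\nabla_{q,z}f_n|\le C(|d|+\epsilon_n).
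\]
Iterate $d_n=f_n(d_{n+1})$ backwards from $d_l=0$. Since $\sum\eta_n<\infty$, downward induction gives $|d_n|\le C\eta_n$ for $n_0\le n\le l$, with $n_0$ independent of $l$. Products of the factors $|\partial_df_n|$ then remain bounded. It follows that $|\nabla_{q,z}d_n|\le C\rho_n$, and that the iterations started at $l$ and at $l'>l$ differ by $O(\eta_l)$. Letting $l\to\infty$ defines $d_n$.

The right-hand side of \eqref{orbit} is now the slope at time $n\tau$ of a solution of the $t$-part. Over the following period, the second component of this solution is multiplied by $\zeta+O(\eta_n)$. So the solution tends to zero along $t=n\tau$ when $k\in D_1$. Since $\det Z_n=1$, such a solution is unique up to a scalar. Its initial slope is therefore a well-defined meromorphic function on $D_1$. By Lemma \ref{GR} and analytic continuation, this function is $m(0,\cdot)$. This proves \eqref{orbit}. The factors $\zeta+O(\eta_n)$ also give the statement about $Y_n$. \eclaim

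\claim2 Condition (A) holds.

\pfclaim2 Suppose $\kappa$ is a zero of $G$ of odd order. Write $Q^b=q_e+q_o$, where $q_e$ is even and $q_o$ is odd in $(k-\kappa)^{1/2}$. Then $q_e$ is analytic near $\kappa$. Taking odd parts in $\zeta=Z_{21}Q^b+Z_{22}$ gives $\sqrt G=2Z_{21}q_o$. Hence $|q_o|$ is comparable to $|k-\kappa|^{j/2}$ for some odd $j>0$. Also $\zeta_0=\pm1$ and $\zeta^2-1=\zeta\sqrt G$, so $\zeta-\zeta_0=O(q_o)$. By Claim 1,
\[
m(n\tau,k)-q_e(k)-d_n\big(q_e(k),\zeta_0,k\big)=q_o(k)\big(1+O(\rho_n)\big),\qquad k\in\mathcal V.
\]
Near $\kappa$, the left-hand side is smooth in $\bar\C_+$ and analytic in $\C_+$. It therefore has a Taylor expansion in integer powers of $k-\kappa$. For large $n$ this is a contradiction. \eclaim

\claim3 Condition (B) holds if $\lambda=1$.

\pfclaim3 The functions $m(n\tau,\cdot)$ are analytic in $\C_+$, bounded by $1$, and converge to $Q^b$ on $D_1$. By Vitali's theorem, $Q^b$ extends analytically to $\C_+$ with $|Q^b|\le1$. The inequality is strict in $\C_+$ by \eqref{far} and the maximum principle. If $\kappa\in\bar D_1\cap\R$, then Claim 1 shows that $y(n\tau,\kappa)$ is bounded and that $m(n\tau,\kappa)\to Q^b(\kappa)$. Since $|y_2|^2(1-|m|^2)=\nu(y)=1$, we obtain $|Q^b(\kappa)|<1$. \eclaim

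\claim4 Condition (B) holds if $\lambda=-1$.

\pfclaim4 Let $S=\{|k|\ge R,\ \pi/4\le\arg k\le3\pi/4\}$, where $R$ is large and $G\ne0$ on $|k|=R$. By Lemma \ref{geom}(b), each $Y_n=(e^{i\theta}/\zeta)^nw(n\tau,\cdot)$ is analytic and bounded on $S$, and tends to $(0,1)^T$ at infinity. We show that the bound is uniform in $n$.

On the part of the arc $|k|=R$ that lies in $\bar D_1$, this follows from Claim 1. On the rest of the arc, $|\zeta|\ge1$ and $\|Z^n\|\le C|\zeta|^n$. There it follows from $\sum\epsilon_n<\infty$ and Gronwall's inequality.

On the rays $\arg k=\pi/4$ and $\arg k=3\pi/4$, we have $-4ik^2=4|k|^2$ and $-4ik^2=-4|k|^2$, respectively. On both rays $|m|\le1$ for all $t$: on the first by Lemma \ref{GR}, and on the second because the unit disk is forward invariant under \eqref{ric}. Then $m_t=\pm4|k|^2m+O(k)$, which gives $m=O(k^{-1})$ uniformly in $t$. The periodic function $Q=\psi\cdot Q^b$ is also $O(k^{-1})$. Thus $e=m-Q$ is a bounded solution of
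\[
e_t=\big(\pm4|k|^2+O(1)\big)e+O(|k|\delta).
\]
It follows that $\int_{j\tau}^\infty|e|\,dt\le C\eta_j/|k|$ on the first ray, and that $\int_0^\infty|e|\,dt\le C/|k|$ on the second. Now
\[
\partial_t\log y_2=L_{21}m+L_{22}=L^b_{21}Q+L^b_{22}+O(\delta+|ke|),
\]
and $\exp\int_0^\tau(L^b_{21}Q+L^b_{22})\,dt=\zeta$. Hence $Y_n$ is uniformly bounded on both rays. On the first ray, moreover,
\begin{equation}\label{tail}
Y_{n,2}/Y_{j,2}=e^{O(\eta_j)},\qquad n\ge j.
\end{equation}

By the Phragm\'en--Lindel\"of principle, the $Y_n$ are uniformly bounded on $S$. They converge on $D_1$, and so they converge in the interior of $S$ to a bounded analytic vector $Y$. By \eqref{tail}, $Y_2\to1$ as $k\to\infty$ along the first ray. By Lindel\"of's theorem, $Y_2\to1$ uniformly in $\pi/4\le\arg k\le5\pi/8$. Hence $Q^b=Y_1/Y_2$ is analytic in all sufficiently distant resonant disks on the positive imaginary axis. Together with \eqref{far}, this proves (B).
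\end{proof}

\section{Construction of solutions}\label{suffsec}

\subsection{Solutions from the Riccati equation}
The following proposition is a form of the principle that the global relation suffices for existence \cite{FIS}. We prove it by the Marchenko equation of \cite{ZS}, because we need it without restrictions on the poles of $m$.

\begin{proposition}\label{real}
Let $g_0,g_1$ be smooth on $[0,\infty)$. Let $m:[0,\infty)\times\HH\to\hat\C$ be a smooth solution of \eqref{ric} that is meromorphic in $k\in\C_+$ and satisfies $m(t,\infty)=0$. If $\lambda=1$, assume also that $|m|<1$. Then $g_0,g_1$ are the boundary values of a solution in the quarter plane.
\end{proposition}

\begin{proof}
We first lift $m$ to a vector. Choose $c\in\C$ outside the curve $m(0,\partial\HH)$. Let $B$ be the finite Blaschke product with the same zeros as $m(0,\cdot)-c$, and put $a_0=B/(m(0,\cdot)-c)$. The vector $(B+ca_0,a_0)^T\in\A^2$ has no zeros and has slope $m(0,\cdot)$. Multiplying it by an outer function in $\A$, we obtain $w(0,\cdot)$ with $\nu(w)=1$ on $\R$ and $w(0,\infty)=(0,1)^T$.

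Define $w(t,k)=(b,a)^T$ by $w_t=(L-2ik^2)w$. Near $k=\infty$ we have $b=ma$ and
\[
\partial_t\log a=\lambda(2k\bar g_0-i\bar g_1)m+i\lambda|g_0|^2.
\]
By \eqref{ric}, $km\to g_0/(2i)$. So the right-hand side is smooth and vanishes at $k=\infty$. Thus $w$ is smooth in $t$ with values in $\A^2$, has no zeros, and retains both normalizations.

Next choose $v(t,\cdot)\in\A^2$, smooth in $t$, with $\det(v,w)=1$ and $v(t,\infty)=(1,0)^T$. If $\lambda=1$, take $v=(1/a,0)^T$. If $\lambda=-1$, solve $\det(v,w(t_0))=1$ in the disk algebra, approximate $v$ by an element of $\A^2$, and divide by $\det(v,w(t))$. This gives a solution for $t$ near $t_0$. Patch these solutions by a partition of unity in $t$, and subtract $v_2(t,\infty)w$.

On $\R$ we have $v=w^\#+rw$, where $r=\det(w^\#,v)$ is smooth on $\partial\HH$ and vanishes at $\infty$. If $\lambda=1$, then $r=-\bar b/a$, so $\sup_k|r|<1$. Differentiating in $t$ gives $v_t-(L+2ik^2)v=(r_t-4ik^2r)w$. Hence
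\begin{equation}\label{rt}
r_t-4ik^2r=\det\big(v,\,v_t-(L+2ik^2)v\big)\in\C[k]\,\A.
\end{equation}

Let $\mathcal F_+$ be the space of tempered distributions on $\R$ that are superpositions of the functions $e^{iks}$ with $s\ge0$. For $x\ge0$, we seek $w(x,t,k)=(0,1)^T+\int_0^\infty K(s)e^{iks}ds$, with $K\in L^2$, such that
\begin{equation}\label{march}
w^\#+re^{2ikx}w\in\mathcal F_+^2.
\end{equation}
The function $F(s)=\frac1{2\pi}\int_\R re^{iks}dk$, $s>0$, belongs to $\mathcal S([0,\infty))$ and is smooth in $t$. Let $H$ be the operator on $L^2(0,\infty)$ with kernel $F(s+s'+2x)$. Then \eqref{march} is equivalent to
\[
\bar K_2=-HK_1,\qquad(1-\lambda HH^*)\bar K_1=-\lambda F(\cdot+2x).
\]
Since $\|H\|\le\sup|r|$, the operator $1-\lambda HH^*$ is invertible for both signs of $\lambda$. Its inverse is bounded uniformly in $x$ and locally uniformly in $t$. The equations then show that $K$ is a Schwartz function of $(s,x)$ that depends smoothly on $t$. By uniqueness, $w(0,t,k)$ is the vector constructed above.

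Write $w=(0,1)^T+(b_1,a_1)^Tk^{-1}+(b_2,a_2)^Tk^{-2}+\cdots$ and put $u=2ib_1=-2K_1(0)$. Form $X$ and $L$ from this $u$. The vector $f=w_x-(X-ik)w$ is $O(k^{-1})$, so it lies in the Hardy space $H^2$. Applying $\partial_x-X-ik$ to \eqref{march} shows that $f^\#+re^{2ikx}f\in\mathcal F_+^2$. This is the homogeneous equation, and so $f=0$.

In particular, $4ib_2=2ua_1+iu_x$. This implies that $f=w_t-(L-2ik^2)w$ is also $O(k^{-1})$. Applying $\partial_t-L-2ik^2$ to \eqref{march} and using \eqref{rt}, we again find $f=0$. Compatibility of the two equations for $w$ shows that $u$ solves \eqref{nls}. At $x=0$, the vector $w$ satisfies the equations associated with both $\{g_0,g_1\}$ and $\{u(0,t),u_x(0,t)\}$. Comparing their first rows as $k\to\infty$ shows that the two pairs coincide.
\end{proof}

\subsection{Proof that (iv) implies (iii)}
Assume (A) and (B), and fix $\beta>0$. By (B) and the maximum principle, the expansion \eqref{far} of $Q^b$ also holds in the resonant disks on the positive imaginary axis.

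For $k\in D_2$, let $v$ be a unit eigenvector of $Z$ for the eigenvalue of modulus less than one, and let $\Pi$ be the corresponding spectral projection. Let $Q_-=[v]$, and let $Q_+$ be the slope of the other eigenvector. By Lemma \ref{geom}, $Q_+$ is the continuation of $Q^b$ across $\partial D_1$.

Let $\Gamma$ be the closure of $\Sigma^+\setminus\bar D_1$, and let $\J=\Gamma\cap\bar D_1$. The set $\J$ is discrete by the local form of $\Sigma$, and bounded by Lemma \ref{geom}(c). So it is finite. Choose a smooth function $\chi:\bar\C_+\setminus\J\to[0,1]$ with the following properties:
\begin{itemize}
\item $\chi=0$ near $\bar D_1\setminus\J$, and $\chi=1$ near $\Gamma\setminus\J$.
\item Near each $p\in\J$, $\chi$ depends only on $\arg\xi$. It takes values in $(0,1)$ only in the sectors adjacent to the sector of $D_1$.
\item For large $k$, $\chi$ depends only on $\arg k$. It equals $0$ for $\arg k\le5\pi/8$ and $1$ for $\arg k\ge3\pi/4$.
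\end{itemize}
Let $\T\subset D_2\cup\J$ be the closure of $\{0<\chi<1\}$. Near $p\in\J$, the set $\T$ stays at a positive angle from $\Sigma^+$. So there is an integer $n_0$ such that, on $\T$ near each $p\in\J$,
\begin{equation}\label{loj}
\gamma(k)\ge C^{-1}|k-p|^{n_0},\qquad\operatorname{dist}(Q_+,Q_-)\ge C^{-1}|k-p|^{n_0},
\end{equation}
where dist is the chordal distance. Fix an integer $M\ge(\beta+2)n_0+1$.

\claim1 There is a smooth map $h:\HH\to\hat\C$, meromorphic in $\C_+$, such that $h\sim\hat m(0,k)$ at $\infty$ and $h-Q^b=O(|k-p|^M)$ at each $p\in\J$, with contact of infinite order if $p$ is real. If $\lambda=1$, we can also arrange that $|h|<1$ on $\HH$ and that $h$ is as close to $Q^b$ as we like on a given compact subset of $\C_+$.

\pfclaim1 Identify $\HH$ with the disk $|z|\le1$. Let $z_j$ be the images of $\infty$ and of the real points of $\J$. By the Borel--Ritt theorem, every formal power series at $z_j$ is the Taylor series of an element of $\A$. The function $\exp(-(1-\bar z_jz)^{-1/2})\in\A$ vanishes to infinite order at $z_j$ and has no other zeros. Using products of such factors, we can prescribe Taylor series at all the $z_j$ simultaneously. Put
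\[
\varphi_\epsilon=\exp\Big(-\epsilon\sum_j(1-\bar z_jz)^{-1/2}\Big).
\]
For $\lambda=-1$, start from a rational function with the required principal parts. Add an element of $\A$ to match the series at the $z_j$. Then add $\varphi_1$ times a polynomial to match the finitely many interior jets.

Let $\lambda=1$. Then $\zeta=Z_{21}Q^b+Z_{22}$ is analytic in $\C_+$, with $|\zeta|<1$ on $D_1$ and $|\zeta|>1$ on $D_2$. The sectors at a point of $\Sigma\cap\C_+$ therefore alternate between $D_1$ and $D_2$. By Lemma \ref{geom}(a) there are only two of them, so $\J\subset\R$.

For $s<1$ let $h_s(z)=sQ^b(sz)$. Choose $f\in\A$ with the same Taylor series as $Q^b-h_s$ at each $z_j$, and set
\[
h=h_s+(1-\varphi_\epsilon)f.
\]
This function has the required series. By (B), $|Q^b(z_j)|<1$. Hence, for $s$ close to $1$, we have $|h|\le|h_s|+2|f|<1$ in neighborhoods of the $z_j$ that do not depend on $\epsilon$. Outside these neighborhoods, $h\to h_s$ uniformly as $\epsilon\to0$. Since $|h_s|\le s$, and $h_s\to Q^b$ locally uniformly in the open disk, the claim follows. \eclaim

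We next arrange that $h\ne Q_-$ on $\T\setminus\J$. This holds near $\J$ by \eqref{loj}, and near $\infty$ by \eqref{far}. So there are only finitely many exceptions. If $\lambda=-1$, we modify $\chi$ in small disks so that it equals $1$ near each of them. If $\lambda=1$, there are no exceptions once $h$ is close to $Q^b$, as the proof of the next claim shows.

Let $y_0$ be a local nonvanishing analytic vector with slope $h$. Define
\begin{equation}\label{qdef}
q=Q^b\ \text{ on }\bar D_1,\qquad q=h\ \text{ on }\Gamma,\qquad q=[\tilde y]\ \text{ on }D_2,
\end{equation}
where $\tilde y=y_0-(1-\chi)\Pi y_0$. On the set where $\chi=0$, the last formula means $q=Q_+$.

\claim2 The map $(t,k)\mapsto\psi(t,k)\cdot q(k)$, extended by $0$ at $k=\infty$, is continuous on $[0,\infty)\times\HH$ and smooth on $[0,\infty)\times\partial\HH$. The function $q$ is meromorphic in $\C_+\setminus\T$. If $\lambda=1$, then $|q|<1$ on $\HH$.

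\pfclaim2 Off $\T$, the function $q$ coincides locally with $Q^b$, $Q_+$ or $h$. On $\T$ near $p\in\J$, \eqref{loj} gives $|\Pi y_0|\le C|k-p|^{M-n_0}$, so $q$ is continuous at $p$. It is smooth on $\R$ because the contact at real points of $\J$ has infinite order.

For large $k\in\T$, the projection $\Pi$ is bounded and $h-Q^b=O(k^{-\infty})$. Thus $q\sim\hat m(0,k)$ uniformly in $\bar\C_+$. For large $k$ with $\im\theta\ge0$ we have $q=Q^b$. So \eqref{prop} gives $\psi(t)\cdot q\sim\hat m(t,k)$ throughout $\bar\C_+$, locally uniformly in $t$.

The derivatives of $q$ are bounded for large real $k$. On the positive axis this follows from Cauchy's estimates, since $Q^b$ is bounded and analytic for large $k$ with $|\arg k|\le\pi/4$. By \eqref{transfer} and Cauchy's estimates, all derivatives of $\psi$ grow at most polynomially on $\R$. The same is then true of $\psi\cdot q$. A function that is $O(k^{-\infty})$ and has polynomially bounded derivatives has all its derivatives $O(k^{-\infty})$, by interpolation on unit boxes. Apply this to the difference between $\psi\cdot q$ and a smooth Borel sum of $\hat m$. It follows that $\psi\cdot q$ is smooth at $\infty\in\partial\HH$.

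Now let $\lambda=1$. Off $\T$ we have $|q|<1$ by (B). On $\T$ near $p\in\J$, we have $Q_-(k)=1/\overline{Q^b(\bar k)}$, so $|Q_-|>1$. The same inequality holds on $\T$ near $\infty$. Where $|Q_-|>1$, the vectors $y$ with $\det(v,y)=\det(v,y_0)$ and $|[y]|<1$ form a disk in an affine line. This disk contains $y_0$ and $y_0-\Pi y_0$, and hence it contains $\tilde y$. The rest of $\T$ is a compact subset of $D_2$ that does not depend on $h$. There $h\ne Q_-$ and $|q|<1$, provided $h$ is close enough to $Q^b=Q_+$. \eclaim

Define a matrix $W$ on $\T\setminus\J$ by
\[
Wx=-(\bar\partial\chi)\,\frac{\det(v,x)}{\det(v,y_0)}\,\Pi y_0,\qquad x\in\C^2.
\]
Set $W=0$ elsewhere in $\bar\C_+$, and extend $W$ to $\C$ by $W^\#=W$. The matrix $W$ is traceless and does not depend on the choice of $y_0$. Since $\det(v,\tilde y)=\det(v,y_0)$, we have
\begin{equation}\label{parallel}
\bar\partial\tilde y+W\tilde y=0\qquad\text{near }\T\setminus\J.
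\end{equation}
Let $W_{(t)}=\psi(t)W\psi(t)^{-1}$. Since $\det\psi=1$,
\[
\|W_{(t)}\|=\|W\|\,|\psi(t)v|^2\le\|W\|\,e^{C(1+|k|^2)-2\gamma t}.
\]
On $\T$ near $p\in\J$ we have $\|W\|\le C|k-p|^{M-2n_0-1}\le C\gamma^\beta$. For large $k\in\T$, the matrix $W$ is bounded and $\gamma\ge|k|^2/C$. On the rest of $\T$, the function $\gamma$ is bounded below by a positive constant. Thus, for a large $T\in\tau\Z$ and every $j$,
\begin{equation}\label{small}
\|W_{(t)}(k)\|\le C_j\,t^{-\beta}(1+|k|)^{-j},\qquad t\ge T.
\end{equation}
The same bounds hold for the $t$-derivatives, because $\partial_tW_{(t)}=[L^b,W_{(t)}]$. By the infinite-order contact at real points of $\J$, all these matrices are also $O(|\im k|^j)$ for every $j$.

After enlarging $T$, a Neumann series gives for $t\ge T$ a unique bounded continuous solution of
\begin{equation}\label{dbar}
E(t,k)=I+\frac1\pi\int_\C\frac{E(t,s)W_{(t)}(s)}{k-s}\,dA(s).
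\end{equation}
It is smooth in $t$ and satisfies $\bar\partial E=EW_{(t)}$. Uniqueness gives $E^\#=E$, and Liouville's theorem gives $\det E=1$. Expanding the kernel yields $E\sim I+\sum_{j\ge1}E_j(t)k^{-j}$ at infinity, with $E_j=O(t^{-\beta})$, and this expansion can be differentiated in $t$. Differentiation under the integral shows that $E$ is smooth on $[T,\infty)\times\partial\HH$.

\claim3 The matrix $\Phi=E\psi$ solves the $t$-part of a smooth pair $\{g_0,g_1\}$ that satisfies \eqref{rate}.

\pfclaim3 We have $\bar\partial\Phi=\Phi W$ with $W$ independent of $t$. So $\tilde L=\Phi_t\Phi^{-1}$ is entire. Since $\tilde L=EL^bE^{-1}+O(k^{-1})$, it is the polynomial part of $EL^bE^{-1}$. It is traceless, has leading term $-2ik^2\sigma_3$, and satisfies $\tilde L^\#=\tilde L$. Define $g_0,g_1$ by $\tilde L_{12}=2kg_0+ig_1$. The relation
\[
\det\tilde L=\det L^b+O(k)=4k^4+O(k)
\]
forces $\tilde L_{11}=-2ik^2-i\lambda|g_0|^2$. So $\tilde L$ is the $t$-part of $\{g_0,g_1\}$. Finally, $\tilde L-L^b$ has coefficients of size $O(\|E_1\|+\|E_2\|)=O(t^{-\beta})$. \eclaim

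\claim4 The function $m=\Phi\cdot q$ satisfies the hypotheses of Proposition \ref{real} on $[T,\infty)$.

\pfclaim4 It solves \eqref{ric} by Claim 3. By Claim 2, it is continuous on $[T,\infty)\times\HH$, smooth on $[T,\infty)\times\partial\HH$, and zero at $\infty$. Off $\T$, the matrix $\Phi$ is analytic and $q$ is meromorphic. Near $\T\setminus\J$, \eqref{parallel} gives $\bar\partial(\Phi\tilde y)=0$. The points of $\J\cap\C_+$ are removable by continuity. Hence $m$ is meromorphic in $\C_+$. Its boundary values are smooth, so Cauchy's formula, applied locally to $m$ or $1/m$, shows that $m$ is smooth on $[T,\infty)\times\HH$.

Let $\lambda=1$ and fix $t\ge T$. For $0\le\sigma\le1$, let $E^\sigma$ solve \eqref{dbar} with $W$ replaced by $\sigma W$. Consider the maps $\psi(s)\cdot q$ for $0\le s\le t$, followed by the maps $E^\sigma(t)\psi(t)\cdot q$ for $0\le\sigma\le1$. They form a homotopy from $q$ to $m(t,\cdot)$ through continuous maps $\HH\to\hat\C$. Each of them sends $\partial\HH$ into the open unit disk, because the matrices involved preserve $\nu$ on $\R$. So the degree over the point $\infty$ is constant. For $q$ it is zero, since $|q|<1$. For $m$ it is the number of poles. Thus $m$ has no poles, and $|m|<1$ by the maximum principle. \eclaim

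Proposition \ref{real} now provides a solution with boundary values $g_j(t+T)$. Since $T$ is a multiple of $\tau$, it satisfies \eqref{rate}. This completes the proof of Theorem \ref{mainth}. \hfill$\Box$

\section{Example: Single exponentials}
The following result answers the question left open in \cite{L1}.

\begin{theorem}\label{expth}
The pair \eqref{single} is asymptotically admissible for the defocusing NLS if and only if either
\[
\omega>0,\quad c=-\alpha\sqrt{\omega+\alpha^2},\qquad\text{or}\qquad\omega<-3\alpha^2,\quad c=i\alpha\sqrt{-\omega-2\alpha^2}.
\]
\end{theorem}

These are the two families studied in \cite{L2} and \cite{FLQ}. All the other triples listed in \cite{L1} are therefore inadmissible. In particular, the triple is determined by $\alpha$ and $\omega$, and there is none when $-3\alpha^2\le\omega\le0$.

\begin{proof}
Put $p=2k^2+\alpha^2+\omega/2$, $\ell=2\alpha k+ic$ and $\ell^*=2\alpha k-i\bar c$. Then
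\[
\psi=e^{i\omega t\sigma_3/2}\exp\left[t\begin{pmatrix}-ip&\ell\\ \ell^*&ip\end{pmatrix}\right],\qquad Q^b=\frac{\ell}{i(p+\Omega)}=\frac{p-\Omega}{i\ell^*},
\]
where $\Omega^2=p^2-\ell\ell^*$ and $\im\Omega>0$ in $D_1$. We have $\Sigma=\{\Omega^2\ge0\}$. The functions $G$ and $\Omega^2$ have the same zeros of odd order.

Suppose first that there are no such zeros. Then $\Omega$ is a polynomial. This forces $\Omega=2k^2+\omega/2$, $c\in\R$ and $c^2=\alpha^2(\omega+\alpha^2)$. The domain $D_1$ is the first quadrant, and $Q^b=\alpha^2/(2i\alpha k+c)$. Condition (B) holds exactly when $c<-\alpha^2$. This gives the first family.

Now suppose that there are zeros of odd order and that the pair is admissible. By (B), $\Omega=p-i\ell^*Q^b$ is analytic in $\C_+$, so nonreal zeros of $\Omega^2$ have even order. A conjugate pair of such zeros would use up the degree four. Hence all the zeros are real.

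To the right of the largest zero $K$, the polynomial $\Omega^2$ is positive and has no critical points. Thus $K\in\bar D_1$, and $K$ is a double zero by (A). Consequently
\[
\Omega=2(k-K)\sqrt{(k-E_1)(k-E_2)},\qquad E_1<E_2<K.
\]
For real $k$ near $K$, the inequality $|Q^b|^2=(p-\Omega)/(p+\Omega)\le1$ shows that $p$ and $\Omega$ have the same sign. Hence $p(K)=0$, and then also $\ell(K)=0$. This means that
\[
c=2i\alpha K,\qquad\omega=-4K^2-2\alpha^2,\qquad E_{1,2}=-K\mp\alpha.
\]
The inequality $E_2<K$ becomes $K>\alpha/2$. This gives the second family.

Conversely, for this family let $\Lambda=\sqrt{(k+K)^2-\alpha^2}$, with $\Lambda\sim k$ at infinity. Then $Q^b=-i\alpha/(k+K+\Lambda)$ is analytic and satisfies $|Q^b|<1$ off $[E_1,E_2]$. In $\C_+$ we have $\im\Lambda\ge\im k$, and $\re\Lambda\to0$ as $k$ approaches $[E_1,E_2]$. So $\im\Omega=2\im((k-K)\Lambda)<0$ at the points of $\C_+$ near this interval. The interval is therefore disjoint from $\bar D_1$, and both (A) and (B) hold.
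\end{proof}

\section{Example: Infinitely many poles}
For focusing single exponentials, $Q^b$ is analytic at infinity and (B) is automatic. For general focusing pairs it is not.

\begin{proposition}\label{counter}
For the focusing NLS, there is a smooth periodic pair with $G=-4\sin^2(2k^2\tau)$ that is not asymptotically admissible.
\end{proposition}

\begin{proof}
Let $\omega=2\pi/\tau$, $k_n=i\sqrt{n\omega}/2$ and $c_n=\epsilon2^{-n}$. Consider the equation
\[
f(t,k)=\begin{pmatrix}0\\1\end{pmatrix}+\sum_{n\ge1}\frac{c_ne^{in\omega t}}{k-k_n}f^\#(t,k_n).
\]
Evaluating at $k=\bar k_j$ gives an equation for the bounded sequence $f(t,\bar k_j)$, which is a contraction for small $\epsilon>0$. Its solution is smooth and periodic in $t$.

Put $E=(f^\#,f)$ and $\Phi=Ee^{-2ik^2t\sigma_3}$. Since $e^{-4ik_n^2t}=e^{in\omega t}$, the matrix
\[
\Phi\begin{pmatrix}1&-c_n/(k-k_n)\\0&1\end{pmatrix}
\]
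is analytic at $k_n$. The symmetric statement holds at $\bar k_n$. Outside the resonant disks, $E\sim I+\sum E_j(t)k^{-j}$. It follows that $\det E=1$ and that $\Phi_t\Phi^{-1}$ is entire. By the maximum principle and the argument of Claim 3 in Section \ref{suffsec}, $\Phi_t\Phi^{-1}$ is the $t$-part of a smooth periodic pair.

For this pair, $Z=E(0,k)e^{-i\theta\sigma_3}E(0,k)^{-1}$. Hence $G=-4\sin^2\theta$ and $Q^b=[f(0,k)]$. Since $f(0,\bar k_n)\to(0,1)^T$, we obtain $Q^b(k_n)=[f^\#(0,k_n)]\to\infty$. If (B) held, then \eqref{far} and the maximum principle would give $Q^b(k_n)\to0$.
\end{proof}

The zero pair is admissible and has the same function $G$. In the defocusing case, the two pairs \eqref{single} with $\omega>0$ and $c=\pm\alpha\sqrt{\omega+\alpha^2}$ also share this $G$, and only one of them is admissible. So for neither equation can admissibility be decided from $G$ alone. In particular, asymptotic consistency is not sufficient.

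\section{Concluding remarks}
Theorem \ref{mainth} reduces the admissibility of a periodic pair to two properties of its monodromy matrix. Two questions are not addressed here.

The first concerns convergence at the rate $t^{-2}$ or slower. Our proof that (A) holds on $\partial D_1$ uses $\beta>2$, and we do not know whether this threshold is sharp.

The second concerns the Dirichlet problem itself. The theorem identifies the possible periodic limits and constructs a solution for each of them. It does not assert that a given periodic Dirichlet datum and a given initial datum produce an asymptotically periodic Neumann value.

\end{document}
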